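\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{tikz}
\usepackage[small]{caption}
\usepackage[colorlinks,citecolor=green!50!black,linkcolor=blue!60!black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof that the Power of Migration is Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Preemptable jobs with time windows that fit on $m$ identical machines with migration also fit on $2m-1$ machines without it, and such a schedule can be found in strongly polynomial time.
This tight bound is a recent theorem of Megow and Zondervan.
We give a simpler proof of the full theorem.

The proof makes two passes from left to right.
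The first builds a migratory schedule by a single greedy rule.
The second assigns the jobs to machines as they start.
When two jobs on one machine are due to run together, we cut this machine and a suitable second one at a common point in the past and exchange their tails.
The only outside tool is the classical maximum flow test for feasibility.
\end{abstract}

\section{Introduction}

A preemptive schedule on parallel machines is \emph{migratory} if an interrupted job may continue on another machine, and \emph{non-migratory} if each job stays on one machine throughout.
Suppose that every job must be processed between its release date and its deadline, and that $m$ identical machines are enough when migration is allowed.
How many are enough when it is not?

Kalyanasundaram and Pruhs~\cite{KP} proved an upper bound of $6m-5$, and Koren, Dar, and Amir~\cite{KDA} gave a lower bound of $2m-1$.
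Megow and Zondervan~\cite{MZ} recently showed that the lower bound is the true answer and made their result algorithmic.
In this paper, we give a short, self-contained proof of their theorem.

\subsection{Our Results and Techniques}

We prove the following statement.

\begin{theorem}[Megow and Zondervan~\cite{MZ}]
\label{thm:main}
If a set of jobs has a feasible migratory schedule on $m$ identical machines, then it has a feasible non-migratory schedule on $2m-1$ identical machines, and one can be computed in strongly polynomial time.
\end{theorem}

No smaller number works: $2m-1$ jobs of length $m/(2m-1)$ with window $[0,1)$ fit on $m$ machines with migration, but no two of them fit on one machine~\cite{KDA}.

As in~\cite{KP,MZ}, we first choose a well-structured migratory schedule and then assign machines without changing the times at which jobs run.
We also take two ideas from~\cite{MZ}.
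One is to exclude two kinds of swaps from the schedule: the priority swaps of~\cite{KP} and the delay swaps introduced in~\cite{MZ}.
The other is to interchange two machines, in the manner of Kempe~\cite{Kempe}, during a pause of a job.
What is new is how the two steps are carried out.

To assign machines, Megow and Zondervan color a conflict graph one job at a time.
An inserted job must avoid all jobs that it ever meets.
They free a color for it by a sequence of exchanges, which they control by a potential on the last times at which the colors meet the job.
We instead proceed by time and ignore all conflicts that lie in the future.
Then only the at most $m$ jobs about to run have to be separated, and \emph{one} exchange resolves a clash between two of them (Section~\ref{sec:assign}).
The bound $2m-1$ comes from a direct count.
At most $m$ machines are busy just before the pause, at most $m-1$ are claimed at its end, and the machine with the clash belongs to both groups.

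To construct the schedule, Megow and Zondervan shrink all windows from both ends, solve a min-cost flow problem, and realize its solution by a further rule inside each interval.
We replace these three stages by one rule (Section~\ref{sec:construct}):
\emph{prefer started jobs to new ones and early deadlines to late ones, as far as feasibility permits, and run the chosen jobs for as long as possible.}
One exchange argument then excludes both kinds of swaps.
The windows need no preprocessing, because we rank jobs by their given deadlines and not by their completion times.

The price is a larger polynomial.
For $n$ jobs, our schedule has $O(mn^2)$ blocks and takes $O(mn^4)$ maximum flow computations, whereas~\cite{MZ} needs $O(n^2)$ blocks and $O(n\log n)$ flow computations.

\subsection{Further Related Work}

Consequences of Theorem~\ref{thm:main} for throughput maximization and speed augmentation are derived in~\cite{MZ}.
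Karakostas and Kolliopoulos~\cite{KK} apply the theorem to throughput on unrelated machines.
For instances in which no window strictly contains another, Albers and van der Heijden~\cite{AH} use priority swaps to obtain schedules that split at most $2m-1$ jobs across any point in time.
No analogue of the theorem holds for deterministic online algorithms~\cite{CMS}.

\section{Preliminaries}
\label{sec:prelim}

Job $j\in\{1,\dots,n\}$ has a processing time $p_j>0$ and a window $[r_j,d_j)$.
We number the jobs so that
\[
d_1\le d_2\le\dots\le d_n,
\]
and we assume $m\le n$, since otherwise every job can have its own machine.
The data may be arbitrary reals, except in statements about running time, where they are rational.

A \emph{schedule} consists of consecutive \emph{blocks} $B_t=[b_t,b_{t+1})$ of positive length, for $t=1,\dots,T$, and of the sets $S_t$ of jobs that run throughout these blocks.
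We say that block $t$ \emph{contains} the jobs of $S_t$.
The schedule is \emph{feasible} on $m$ machines if $|S_t|\le m$ for all $t$ and every job $j$ runs for total time $p_j$, all of it within its window.
Job $j$ \emph{starts} in the first block that contains it, which we denote by $\rho_j$.
To make a schedule non-migratory on $2m-1$ machines, we need an assignment of the jobs to $\{1,\dots,2m-1\}$ that is injective on every $S_t$.

\subsection{Orderly Schedules}

The two halves of the proof are linked by a single property.

\begin{definition}
\label{def:orderly}
Job $i$ \emph{outranks} job $j$ in block $s$ if $\rho_i<s$ and, in addition, $i<j$ or $\rho_j=s$.
A schedule is \emph{orderly} if, whenever $i$ outranks $j$ in block $s$ but $j\in S_s$ and $i\notin S_s$, the following holds:
every later block that ends by time $d_j$ and contains $i$ also contains $j$.
\end{definition}

In words, $j$ is preferred to a job that outranks it only if the two cannot trade places.
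This is a variant of the supercanonical schedules of~\cite{MZ}.
The case $i<j$ corresponds to priority swaps, and the case $\rho_j=s$ to delay swaps.

\subsection{Testing Feasibility}

We use the following classical test, which rests on McNaughton's wrap-around rule~\cite{McN}.

\begin{theorem}[Horn~\cite{Horn}]
\label{thm:horn}
Divide the time axis into intervals at finitely many points that include all release dates and deadlines.
Form a network with an arc of capacity $p_j$ from the source to each job $j$, an arc of capacity $|I|$ from $j$ to each interval $I\subseteq[r_j,d_j)$, and an arc of capacity $m|I|$ from each bounded interval $I$ to the sink.
The jobs have a feasible schedule on $m$ machines if and only if the network has a flow of value $\sum_j p_j$, that is, if and only if every cut has at least this capacity.
\end{theorem}

A maximum flow and a minimum cut can be found with a number of additions, subtractions, and comparisons that is polynomial in the number of nodes~\cite{EK}.

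\section{Assigning Jobs to Machines}
\label{sec:assign}

In this section, we fix an orderly feasible schedule on $m$ machines and make it non-migratory on $2m-1$ machines.

\subsection{Interleaving and Pauses}

We need two consequences of Definition~\ref{def:orderly}.
The first says that two jobs cannot alternate before they meet for the first time.

\begin{lemma}
\label{lem:interleave}
Let $i,j\in S_t$ with $\rho_i<\rho_j<t$, and suppose that no block before $t$ contains both.
Then $i$ runs in no block $u$ with $\rho_j\le u<t$.
\end{lemma}
\begin{proof}
Job $i$ outranks $j$ in block $\rho_j$ and does not run there.
A block between $\rho_j$ and $t$ ends before $d_j$, since $j\in S_t$.
If it contained $i$, it would therefore contain $j$ as well.
\end{proof}

The second is the part of the separator lemma of~\cite[Section~3.2]{MZ} that concerns jobs started before a pause.

\begin{lemma}
\label{lem:pause}
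Let job $k$ run in blocks $s<t$ and in no block between them.
If a job $q$ with $\rho_q\le s$ runs in a block $u$ with $s<u<t$, then $q\in S_s\cup S_t$.
\end{lemma}
\begin{proof}
If $k<q$, then $k$ outranks $q$ in block $u$ and does not run there.
Block $t$ contains $k$ and ends by $d_k\le d_q$, so $q\in S_t$.
If $q<k$ and $q\notin S_s$, then $\rho_q<s$, so $q$ outranks $k$ in block $s$.
Block $u$ contains $q$ and ends before $d_k$, so it contains $k$, a contradiction.
\end{proof}

\subsection{Exchanging Tails}

Fix a block $t$.
An assignment $c$ of the jobs that start before block $t$ to the machines $1,\dots,2m-1$ is \emph{valid before $t$} if it is injective on $S_u$ for every $u<t$.
Let
\[
X\coloneqq\{j\in S_t\mid \rho_j<t\}
\]
be the set of jobs in block $t$ that already have a machine.
If two of them share a machine, then one exchange separates them; see Figure~\ref{fig:tails}.

\begin{figure}[t]
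\centering
\begin{tikzpicture}[x=0.52cm,y=0.75cm,every node/.style={font=\scriptsize}]
  \foreach \xo in {0,14} {
    \begin{scope}[shift={(\xo,0)}]
      \fill[gray!15] (3,-0.1) rectangle (4,2.1);
      \fill[gray!15] (10,-0.1) rectangle (11,2.1);
      \draw[dashed] (4,-0.1) -- (4,2.35);
      \draw[->] (0,-0.3) -- (11.8,-0.3);
      \node at (3.5,-0.7) {$B_s$};
      \node at (10.5,-0.7) {$B_t$};
      \node[left] at (0,1.5) {$a$};
      \node[left] at (0,0.5) {$b$};
      \fill[blue!35] (1,1.15) rectangle (4,1.85);
      \node at (2.5,1.5) {$k$};
      \fill[gray!50] (0.3,0.15) rectangle (2.5,0.85);
    \end{scope}
  }
  \fill[green!40] (4.5,1.15) rectangle (6,1.85);
  \fill[red!35] (5.3,0.15) rectangle (8,0.85);
  \fill[orange!60] (7,1.15) rectangle (9.3,1.85);
  \node at (8.15,1.5) {$j$};
  \fill[blue!35] (10,1.5) rectangle (11,2);
  \node at (10.5,1.75) {$k$};
  \fill[orange!60] (10,1) rectangle (11,1.5);
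  \node at (10.5,1.25) {$j$};
  \begin{scope}[shift={(14,0)}]
    \fill[green!40] (4.5,0.15) rectangle (6,0.85);
    \fill[red!35] (5.3,1.15) rectangle (8,1.85);
    \fill[orange!60] (7,0.15) rectangle (9.3,0.85);
    \node at (8.15,0.5) {$j$};
    \fill[blue!35] (10,1.15) rectangle (11,1.85);
    \node at (10.5,1.5) {$k$};
    \fill[orange!60] (10,0.15) rectangle (11,0.85);
    \node at (10.5,0.5) {$j$};
  \end{scope}
\end{tikzpicture}
\caption{The exchange in Lemma~\ref{lem:exchange}, with one row per machine.
Left: Jobs $k$ and $j$ both claim machine $a$ in block $t$, while machine $b$ is unused in blocks $s$ and $t$.
Before block $t$, no job on these two machines runs on both sides of the dashed line.
Right: Exchanging the tails after block $s$ moves $j$ away from $k$.}
\label{fig:tails}
\end{figure}

\begin{lemma}[Exchange lemma]
\label{lem:exchange}
Let $c$ be valid before $t$ and not injective on $X$.
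Then there are a block $s$ and two machines such that interchanging these machines for all jobs that start after block $s$ gives an assignment $c'$ that is valid before $t$ and has $|c'(X)|=|c(X)|+1$.
\end{lemma}
\begin{proof}
Let $a$ be a machine with at least two jobs of $X$.
These jobs share no block before $t$, so they start in different blocks.
Let $j$ be the last of them to start, let $k$ be the second last, and let $s$ be the last block before $t$ that contains $k$.
By Lemma~\ref{lem:interleave}, we have $s<\rho_j$, and every further job of $X$ on $a$ is absent from the blocks $\rho_k,\dots,t-1$.
So $j$ is the only job of $X$ on $a$ that runs strictly between $s$ and $t$.

We have $|c(S_s)|\le m$ and $|c(X)|\le m-1$, and both sets contain $a$.
Their union thus has at most $2m-2$ elements, and we choose a machine $b$ outside it.

We claim that every job $q$ on $a$ or $b$ that runs strictly between $s$ and $t$ starts after block $s$.
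Otherwise, Lemma~\ref{lem:pause} gives $q\in S_s\cup X$, so $q$ is on $a$.
If $q\in S_s$, then $q=k$, which does not run between $s$ and $t$.
If $q\in X$, then $q=j$, which starts after $s$.
This proves the claim.

Now interchange $a$ and $b$ for all jobs that start after block $s$.
Nothing changes in the blocks up to $s$.
By the claim, the two machines simply trade their jobs in every block between $s$ and $t$.
Hence the new assignment is valid before $t$.
Within $X$, only $j$ moves.
It goes to $b\notin c(X)$, while $k$ stays on $a$.
\end{proof}

\begin{theorem}
\label{thm:assign}
Every orderly feasible schedule on $m$ machines with $T$ blocks can be made non-migratory on $2m-1$ machines in time $O(mnT)$.
\end{theorem}
\begin{proof}
The empty assignment is valid before block $1$.
Given an assignment that is valid before $t$, apply Lemma~\ref{lem:exchange} at most $m-1$ times to make it injective on $X$.
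Then put the jobs that start in block $t$ on distinct machines not used by $X$, which is possible since $|S_t|\le m$.
The result is valid before $t+1$.
If we record the first and the most recent block of every job, each exchange takes time $O(n)$.
\end{proof}

\section{Constructing Orderly Schedules}
\label{sec:construct}

We now build an orderly schedule block by block, beginning at the earliest release date.
Suppose that the schedule has been built up to time $\tau$.
The \emph{remainder} is the instance formed by the unfinished jobs, with their remaining processing times $p'_j$ and their windows restricted to $[\tau,\infty)$.
We maintain the invariant that the remainder is feasible on $m$ machines, and we stop when it is empty.

\subsection{Admissible Sets}

Call a job \emph{available} if it is unfinished and $r_j\le\tau$, and let $e$ be the first release date or deadline after $\tau$.
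For a set $S$ of available jobs, let $\Delta(S)$ be the largest $\Delta\in[0,e-\tau]$ such that some feasible schedule of the remainder runs all jobs of $S$, and possibly others, throughout $[\tau,\tau+\Delta)$.
The set $S$ is \emph{admissible} if $\Delta(S)>0$.
The empty set is admissible, and so is every subset of an admissible set.

Finding $\Delta(S)$ is a routine use of the discrete Newton method~\cite{Radzik}; see~\cite{LS} for similar parametric searches in Horn's network.
We include the details.

\begin{lemma}
\label{lem:duration}
The maximum $\Delta(S)$ exists and can be found with $O(n)$ maximum flow computations.
\end{lemma}
\begin{proof}
Let $\Delta_0$ be the minimum of $e-\tau$ and all $p'_j$ with $j\in S$.
For $\Delta\in[0,\Delta_0]$, split each $j\in S$ into a job of length $\Delta$ with window $[\tau,\tau+\Delta)$ and a job of length $p'_j-\Delta$ with window $[\tau+\Delta,d_j)$.
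We seek the largest $\Delta$ for which the resulting instance is feasible.
Its total processing time $P$ does not depend on $\Delta$.

Apply Theorem~\ref{thm:horn} with $[\tau,\tau+\Delta)$ and $[\tau+\Delta,e)$ as the first two intervals.
Allowing capacities of zero, we can use the same arcs for all $\Delta$, and their capacities are affine in $\Delta$.
The slope is $\pm1$ on at most $4n$ arcs, $\pm m$ on two arcs, and $0$ on the rest.
So the capacity of each cut is affine in $\Delta$, with an integer slope of absolute value at most $6n$.
By the invariant, it is at least $P$ at $\Delta=0$.

Start with $\Delta=\Delta_0$ and compute a minimum cut $C$.
If its capacity is at least $P$, stop.
Otherwise $C$ has negative slope, and its capacity equals $P$ at some $\Delta'\in[0,\Delta)$.
All values above $\Delta'$ are infeasible, and we repeat with $\Delta'$.
If the next minimum cut again has capacity below $P$, then it is smaller than $C$ at $\Delta'$ but not at $\Delta$, so its slope is larger than that of $C$.
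Hence we stop after at most $6n+1$ rounds, at the largest feasible value.
\end{proof}

\subsection{The Greedy Rule}

The next block is chosen as follows.

\begin{quote}
List the available jobs that have already started by increasing index, followed by the other available jobs in any order.
Beginning with $S=\emptyset$, go through the list and add each job to $S$ if $S$ stays admissible.
Then run exactly the jobs of $S$ during $[\tau,\tau+\Delta(S))$.
\end{quote}

We first check that the rule maintains the invariant.

\begin{lemma}
\label{lem:full}
The chosen set $S$ has $m$ elements or consists of all available jobs, and the next remainder is feasible.
\end{lemma}
\begin{proof}
Since subsets of admissible sets are admissible, $S$ is a maximal admissible set.
Take a feasible schedule of the remainder that runs $S$ throughout $[\tau,\tau+\Delta(S))$.
By maximality, it runs no other job at time $\tau$.
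If $|S|<m$ and some available job $i$ were outside $S$, we could move a small piece of $i$ to an idle machine at time $\tau$, and $S\cup\{i\}$ would be admissible.
This proves the first statement.
As no job is released strictly between $\tau$ and $e$, it follows that the schedule runs exactly $S$ until time $\tau+\Delta(S)$.
Its later part is a feasible schedule of the next remainder.
\end{proof}

\begin{lemma}
\label{lem:orderly}
After any number of steps, the blocks produced by the rule form an orderly schedule.
\end{lemma}
\begin{proof}
Suppose that $i$ outranks $j$ in block $s$, that $j\in S_s\setminus S_t$ and $i\in S_t\setminus S_s$ for some $t>s$, and that $B_t$ ends by $d_j$.
Then $i$ is available at time $b_s$ and precedes $j$ in the list for block $s$.

By Lemma~\ref{lem:full}, the blocks $s,\dots,t$ extend to a feasible schedule of the remainder at time $b_s$.
For a small $\varepsilon>0$, replace $j$ by $i$ during $[b_s,b_s+\varepsilon)$, and replace $i$ by $j$ during $[b_t,b_t+\varepsilon)$.
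Both windows contain $B_s$ and $B_t$, so the schedule stays feasible.
Thus $(S_s\setminus\{j\})\cup\{i\}$ was admissible at time $b_s$.
When the rule reached $i$, it had chosen a subset of $S_s\setminus\{j\}$.
It would therefore have added $i$, a contradiction.
\end{proof}

The same property bounds the number of steps.

\begin{lemma}
\label{lem:count}
The rule stops after $O(mn^2)$ blocks.
\end{lemma}
\begin{proof}
Call a block \emph{special} if it begins at a release date or deadline, or if some job starts in it.
There are at most $3n$ special blocks, and the first block is one of them.
Let $w(S)\coloneqq\sum_{j\in S}(n+1-j)$, which is an integer between $0$ and $mn$ when $|S|\le m$.
It suffices to show that $w(S_{t+1})<w(S_t)$ whenever block $t+1$ is not special.

In this case, all jobs of $S_{t+1}$ were available at time $b_t$, so $|S_{t+1}|\le|S_t|$ by Lemma~\ref{lem:full}.
Both blocks were chosen with the same value of $e$, so $S_{t+1}\ne S_t$ by the maximality of $\Delta(S_t)$.
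Hence at least one job leaves, and at least as many jobs leave as enter.
Let $i$ enter and $j$ leave.
Then $\rho_i<t$.
If $i<j$, then $i$ outranks $j$ in block $t$, and block $t+1$ ends by $d_i\le d_j$, contradicting Lemma~\ref{lem:orderly}.
So every job that enters has a larger index than every job that leaves, and $w$ decreases.
\end{proof}

\begin{theorem}
\label{thm:construct}
Every instance that is feasible on $m$ machines has an orderly feasible schedule on $m$ machines with $O(mn^2)$ blocks, and the greedy rule finds one in strongly polynomial time.
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:full}--\ref{lem:count} show that the rule produces such a schedule.
Each block takes $O(n)$ applications of Lemma~\ref{lem:duration}, so there are $O(mn^4)$ maximum flow computations in total, each on $O(n)$ nodes.

It remains to bound the size of the numbers.
Every value of $\Delta$ tried in Lemma~\ref{lem:duration} is an integer combination of the input data, $\tau$, and the $p'_j$, divided by a positive integer that is at most $6n$.
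So each block multiplies a common denominator of the current data by at most $6n$, and all blocks together add $O(mn^2\log n)$ bits to it.
All times, capacities, and flow values are at most $d_n$ times a polynomial in $n$.
Hence all numbers have polynomial encoding length.
\end{proof}

Applying Theorem~\ref{thm:assign} to the schedule of Theorem~\ref{thm:construct} completes the proof of Theorem~\ref{thm:main}.

\section*{AI disclosure}
This paper was written by Claude, an AI model, with~\cite{MZ} as its starting point.
The proofs have not been independently reviewed.

\begin{thebibliography}{99}

\bibitem{AH}
S.~Albers and G.~W. van der Heijden.
Scheduling to maximize weighted throughput with an active-time budget.
arXiv:2608.29418, 2026.

\bibitem{CMS}
L.~Chen, N.~Megow, and K.~Schewior.
The power of migration in online machine minimization.
In \emph{Proceedings of SPAA}, 2016.

\bibitem{EK}
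J.~Edmonds and R.~M. Karp.
Theoretical improvements in algorithmic efficiency for network flow problems.
\emph{Journal of the ACM}, 19(2):248--264, 1972.

\bibitem{Horn}
W.~A. Horn.
Some simple scheduling algorithms.
\emph{Naval Research Logistics Quarterly}, 21(1):177--185, 1974.

\bibitem{KP}
B.~Kalyanasundaram and K.~R. Pruhs.
Eliminating migration in multi-processor scheduling.
\emph{Journal of Algorithms}, 38(1):2--24, 2001.

\bibitem{KK}
G.~Karakostas and S.~G. Kolliopoulos.
The benefit of migration in throughput maximization on unrelated machines and under restricted assignment.
arXiv:2611.27918, 2026.

\bibitem{Kempe}
A.~B. Kempe.
On the geographical problem of the four colours.
\emph{American Journal of Mathematics}, 2(3):193--200, 1879.

\bibitem{KDA}
G.~Koren, E.~Dar, and A.~Amir.
The power of migration in multiprocessor scheduling of real-time systems.
\emph{SIAM Journal on Computing}, 30(2):511--527, 2000.

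\bibitem{LS}
J.~K. Lenstra and D.~B. Shmoys.
Elements of scheduling.
arXiv:2001.06005, 2020.

\bibitem{McN}
R.~McNaughton.
Scheduling with deadlines and loss functions.
\emph{Management Science}, 6(1):1--12, 1959.

\bibitem{MZ}
N.~Megow and B.~Zondervan.
The power of migration on identical machines is two.
arXiv:2611.12034, 2026.

\bibitem{Radzik}
T.~Radzik.
Newton's method for fractional combinatorial optimization.
In \emph{Proceedings of FOCS}, 1992.

\end{thebibliography}

\end{document}
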